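\documentclass{amsart}

\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}^\ast}
\DeclareMathOperator{\rng}{rng}

\begin{document}

\title{Prime Total Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Selivanov says that a finite family of open sets,
ordered by inclusion, is determined up to isomorphism by the
semilattice of open total representations of its subfamilies. We
prove this directly from the definitions, by showing that the ranges
of the prime elements of the semilattice are the subfamilies with a
least member. The proof needs no labeled forests, hierarchies or
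automorphism groups. It also avoids a step of the original argument
which is false in the generality stated there.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

A {\em total representation} (TR) is a function defined on the whole
Baire space $\N=\omega^\omega$. A TR whose values are open sets is
{\em open}, or a {\em $\mathbf{\Sigma}^0_1$-TR}, if the relation
``the point $x$ belongs to the set named by $a$'' is open. Open TRs
are the topological counterpart of computable numberings of
computably enumerable sets. Ordered by continuous reducibility, the
open TRs with values in a family $\A$ give rise to an upper
semilattice $L^\ast(\A)$.

The isomorphism problem for semilattices of computable numberings of
finite families was studied by Yu.L. Ershov \cite{er03,er06}. With
this problem in view, V. Selivanov obtained a classification in the
topological setting \cite[Theorem 9.2]{s13}: for finite non-empty
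families $\A$ and $\B$ of open subsets of $\N$, the semilattices
$L^\ast(\A)$ and $L^\ast(\B)$ are isomorphic exactly when the posets
$(\A;\subseteq)$ and $(\B;\subseteq)$ are. The aim of this paper is
a short proof of that theorem.

The argument in \cite{s13}, the only earlier one known to us, first
describes the whole of $L^\ast(\A)$. Using the classification of
degrees of partitions by labeled forests \cite{he93,s07} and the
difference hierarchy of partitions \cite{s04,s07}, it identifies
$L^\ast(\A)$ with the ideal of labeled forests below the unfolding of
$\A$. It then passes from an isomorphism of ideals to a permutation
of labels, with the help of a result from \cite{ks07}, and concludes
by the characterization and uniqueness of minimal forests \cite{s04}.

We use none of these results. Instead of describing $L^\ast(\A)$, we
read off a single piece of information from it: which subfamilies of
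$\A$ have a least member. They turn out to be the ranges of the prime
elements, and an exchange argument shows that they determine
$(\A;\subseteq)$. The proof is self-contained and applies to open
sets in arbitrary spaces. Several of its ingredients are known in
other forms, and we indicate their origin as we go. What is new, as
far as we know, is the use of this invariant in place of the
structure theory.

In Section \ref{rep} we fix the definitions and make two elementary
observations. Section \ref{posets} contains the exchange argument,
and Section \ref{semilat} the proof of the theorem. In Section
\ref{forests}, on which the proof does not depend, we give a
counterexample to the proposition on ideals used in \cite{s13}.

\section{Representations of Finite Families}\label{rep}

Here we define the semilattices and describe their suprema and
minimal elements.

For a finite string $\sigma$ of natural numbers and $a\in\N$, let
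$\sigma\cdot a$ be their concatenation. The sets
$\sigma\cdot\N$ form a base of $\N$. For TRs $\mu$ and $\nu$ we write
$\mu\leq\nu$ if there is a continuous $f:\N\to\N$ with
$\mu=\nu\circ f$; this implies $\rng(\mu)\subseteq\rng(\nu)$.

Let $\A$ be a finite non-empty family of open subsets of a space $X$.
By $\LL(\A)$ we denote the set of all functions $\nu:\N\to\A$, not
necessarily onto, for which
$$U_\nu=\{(a,x)\mid x\in\nu(a)\}$$
is open in $\N\times X$. The poset $L^\ast(\A)$ is the quotient of
the preorder $(\LL(\A);\leq)$, and the class $[\nu]$ of $\nu$ is its
{\em degree}. The first lemma shows that membership in $\LL(\A)$
depends only on the inclusions between members of $\A$ (cf.
\cite[Lemma 9.7(4)]{s13}).

\begin{lem}\label{local}
A function $\nu:\N\to\A$ belongs to $\LL(\A)$ iff
\begin{equation}\tag{$*$}
\text{each $a\in\N$ has an open neighborhood $W$ with
$\nu(a)\subseteq\nu(b)$ for all $b\in W$.}
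\end{equation}
\end{lem}

\begin{proof}
If $(*)$ holds and $(a,x)\in U_\nu$, then $W\times\nu(a)$ is a
neighborhood of $(a,x)$ contained in $U_\nu$. Conversely, let $U_\nu$
be open and $a\in\N$. For each $B\in\A$ with $\nu(a)\not\subseteq B$
choose $x_B\in\nu(a)\setminus B$. Let $W$ be the intersection of the
finitely many open sets $\{b\mid x_B\in\nu(b)\}$. Then $a\in W$, and
$\nu$ takes none of these values $B$ on $W$.
\end{proof}

For $A\in\A$, let $c_A$ be the constant TR with value $A$. For
$r\geq1$ and $\mu_0,\ldots,\mu_{r-1}\in\LL(\A)$, put
$$(\mu_0\oplus\cdots\oplus\mu_{r-1})(n\cdot a)=\mu_{n\bmod r}(a)
\qquad(n\in\omega,\ a\in\N).$$
Both $c_A$ and $\mu_0\oplus\cdots\oplus\mu_{r-1}$ satisfy $(*)$, so
they are in $\LL(\A)$. The following facts are standard.

\begin{lem}\label{basic}\hfill
\begin{enumerate}[\em(1)]
\item The degree of $\mu_0\oplus\cdots\oplus\mu_{r-1}$ is the
supremum of $[\mu_0],\ldots,[\mu_{r-1}]$.
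\item We have $c_A\leq\nu$ iff $A\in\rng(\nu)$. The map
$A\mapsto[c_A]$ is a bijection from $\A$ onto the set of minimal
elements of $L^\ast(\A)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The function $a\mapsto i\cdot a$ reduces $\mu_i$ to the sum. If
$f_i$ reduces $\mu_i$ to $\nu$ for each $i<r$, then
$n\cdot a\mapsto f_{n\bmod r}(a)$ reduces the sum to $\nu$.

2. If $\nu(a)=A$, then the constant function with value $a$ reduces
$c_A$ to $\nu$; the converse is clear. Thus every TR in $\LL(\A)$
lies above some $c_A$, while the only TR below $c_A$ is $c_A$ itself.
\end{proof}

\section{Posets and Rooted Sets}\label{posets}

Call a subset of a poset {\em rooted} if it has a least element. In
this section we show that a finite poset is determined up to
isomorphism by its rooted sets, even when we are not told which
element of each set is the least one.

\begin{prop}\label{rooted}
If two strict partial orders $<$ and $\prec$ on a finite set $V$ have
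the same rooted sets, then $(V;<)\simeq(V;\prec)$.
\end{prop}

\begin{proof}
A two-element set is rooted iff its elements are comparable, so the
orders have the same comparable pairs. Call $(p,q)$ an {\em
inversion} if $p<q$ and $q\prec p$. We use induction on the number of
inversions. If there are none, the orders coincide.

Otherwise, join the two elements of an inversion by a $<$-chain of
maximal length. Since $\prec$ is transitive, some step of this chain
is again an inversion. So we may fix an inversion $(p,q)$ such that
no $r$ satisfies $p<r<q$. We claim that for every $r\notin\{p,q\}$,
\begin{equation}\label{twins}
r<p\ \leftrightarrow\ r<q
\qquad\text{and}\qquad
q<r\ \leftrightarrow\ p<r.
\end{equation}
The implications from left to right hold by transitivity. For the
other two, let $T=\{p,q,r\}$.

Suppose $r<q$. Then $q$ and $r$ are $\prec$-comparable, and since
$q\prec p$, the $\prec$-smaller of them is $\prec$-least in $T$.
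Hence $T$ has a $<$-least element. It is not $q$, and it is not $p$
because $p<r<q$ is excluded. Therefore $r<p$.

Suppose $p<r$. Then $p$ is $<$-least in $T$, so $T$ has a
$\prec$-least element. Since $q\prec p$, this element is $q$ or $r$.
In either case $q$ and $r$ are comparable. As $p<r<q$ is excluded,
$q<r$. This proves (\ref{twins}).

Let $\tau$ be the transposition of $p$ and $q$, and define $u<'v$ iff
$\tau(u)<\tau(v)$. By (\ref{twins}), the order $<'$ differs from $<$
only in that the pair $p,q$ is reversed, so it has one inversion
fewer with respect to $\prec$. It also has the same rooted sets as
$<$. Indeed, if $S$ contains both $p$ and $q$ then $\tau$ is an
isomorphism of $(S;<')$ onto $(S;<)$, and otherwise the two orders
agree on $S$. By induction, $(V;<)\simeq(V;<')\simeq(V;\prec)$.
\end{proof}

\begin{rem}
Only rooted sets with at most three elements matter in this proof.
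Two orders agree on these iff their restrictions to every set of at
most three elements are isomorphic, that is, iff they are
$({\leq}3)$-hypomorphic. Such pairs of posets are known from the
reconstruction theory of relations (see \cite{ha92} for early related
work and \cite{ac} for a description of the pairs), so we claim no
novelty for the statement of Proposition \ref{rooted}.
\end{rem}

\section{Semilattices of Open Total Representations}\label{semilat}

We now turn to the main result. Theorem 9.2 of \cite{s13} is its case
$X=Y=\N$.

\begin{thm}\label{main}
Let $\A$ and $\B$ be finite non-empty families of open subsets of
spaces $X$ and $Y$, respectively. The semilattices $L^\ast(\A)$ and
$L^\ast(\B)$ are isomorphic iff the posets $(\A;\subseteq)$ and
$(\B;\subseteq)$ are isomorphic.
\end{thm}

An element $d$ of an upper semilattice is {\em prime} if, for every
$r\geq1$, $d\leq d_0\vee\cdots\vee d_{r-1}$ implies $d\leq d_i$ for
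some $i<r$. We call $\nu\in\LL(\A)$ {\em prime} if $[\nu]$ is prime
in $L^\ast(\A)$. By Lemma \ref{basic}, this means that whenever $\nu$
is reducible to a finite sum of TRs from $\LL(\A)$, it is reducible
to one of the summands.

\begin{prop}\label{prime}
A subfamily of $\A$ is the range of a prime TR iff it is rooted in
$(\A;\subseteq)$.
\end{prop}

\begin{proof}
Let $\nu$ be prime, with range $\{A_0,\ldots,A_{m-1}\}$. For $i<m$
define
$$\nu_i(a)=\begin{cases}
\nu(a)&\text{if }A_i\subseteq\nu(a),\\
A_i&\text{otherwise.}
\end{cases}$$
Every value of $\nu_i$ contains $A_i$, so $\nu_i$ satisfies $(*)$ at
the points where the second case applies. If the first case applies
at $a$, then it applies on the whole neighborhood of $a$ given by
$(*)$ for $\nu$, and this neighborhood also works for $\nu_i$. Hence
$\nu_i\in\LL(\A)$.

By $(*)$, each $a\in\N$ has a prefix $\sigma$ such that some $A_i$ is
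contained in all values of $\nu$ on $\sigma\cdot\N$. Take the
shortest such $\sigma$, and let $i(a)$ be the least index suitable
for it. All points of $\sigma\cdot\N$ lead to the same prefix and the
same index, so $a\mapsto i(a)\cdot a$ is continuous. This function
reduces $\nu$ to $\nu_0\oplus\cdots\oplus\nu_{m-1}$, because
$A_{i(a)}\subseteq\nu(a)$ gives $\nu_{i(a)}(a)=\nu(a)$. Since $\nu$
is prime, $\nu\leq\nu_i$ for some $i$. Then every value of $\nu$
contains $A_i$, so $A_i$ is the least member of $\rng(\nu)$.

Conversely, let $A_0$ be the least member of
$\{A_0,\ldots,A_{m-1}\}\subseteq\A$. Define a TR with this range by
$$\nu(0^\omega)=A_0,\qquad
\nu(a)=A_{n\bmod m}\ \text{ if $a$ begins with exactly $n$ zeros.}$$
Condition $(*)$ holds at $0^\omega$ because $A_0$ is least, and at
all other points because $\nu$ is locally constant there. Note that
$\nu(0^{km}\cdot a)=\nu(a)$ for all $k\in\omega$ and $a\in\N$.

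Let $f$ reduce $\nu$ to $\mu_0\oplus\cdots\oplus\mu_{r-1}$, and let
$j$ be the first entry of $f(0^\omega)$. By continuity, $f$ maps
$0^{km}\cdot\N$ into $j\cdot\N$ for some $k$. Thus
$f(0^{km}\cdot a)=j\cdot g(a)$ for a continuous $g:\N\to\N$, and
$$\nu(a)=\nu(0^{km}\cdot a)=\mu_{j\bmod r}(g(a))$$
for all $a$. Hence $\nu\leq\mu_{j\bmod r}$, and $\nu$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be an isomorphism of $(\A;\subseteq)$ onto
$(\B;\subseteq)$. By Lemma \ref{local}, $\nu\mapsto\varphi\circ\nu$
is a bijection from $\LL(\A)$ onto $\LL(\B)$. Since $\mu=\nu\circ f$
iff $\varphi\circ\mu=\varphi\circ\nu\circ f$, it induces an
isomorphism $L^\ast(\A)\simeq L^\ast(\B)$.

Conversely, let $h:L^\ast(\A)\to L^\ast(\B)$ be an isomorphism. It
matches the minimal elements, so by Lemma \ref{basic} there is a
bijection $\varphi:\A\to\B$ with $h([c_A])=[c_{\varphi(A)}]$. If
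$h([\nu])=[\mu]$, then by the same lemma
$$A\in\rng(\nu)\ \leftrightarrow\ c_A\leq\nu\ \leftrightarrow\
c_{\varphi(A)}\leq\mu\ \leftrightarrow\ \varphi(A)\in\rng(\mu),$$
so $\rng(\mu)=\varphi(\rng(\nu))$. Since $h$ also matches the prime
elements, Proposition \ref{prime} shows that a subfamily
$\mathcal{S}\subseteq\A$ is rooted iff $\varphi(\mathcal{S})$ is
rooted. In other words, the orders $A\subsetneq A'$ and
$\varphi(A)\subsetneq\varphi(A')$ on $\A$ have the same rooted sets.
By Proposition \ref{rooted} they are isomorphic, and therefore
$(\A;\subseteq)\simeq(\B;\subseteq)$.
\end{proof}

\begin{rems}\hfill
\begin{enumerate}[1.]
\item In the proof of Proposition \ref{prime}, the choice of $i(a)$
is the usual way to obtain the reduction property for open subsets of
$\N$. The prime TR in the second half is a variant of the result of
applying Selivanov's operation $p_s$ to a sum of constants. That such
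operations produce prime elements is known, see \cite{s04} and
\cite[Section 4]{s13}.

\item The bijection $\varphi$ obtained from $h$ need not itself
preserve inclusion, which is why Proposition \ref{rooted} is needed.
For $\A=\{A,B\}$ with $A\subsetneq B$, the elements of $L^\ast(\A)$
correspond to the four Wadge degrees of open subsets of $\N$. They
are $[c_A]$, $[c_B]$, their supremum, and a greatest element.
Exchanging the first two is an automorphism.
\end{enumerate}
\end{rems}

\section{Ideals of Labeled Forests}\label{forests}

Here we comment on one step of the original proof. A {\em $k$-forest}
is a finite non-empty poset in which the elements below any given one
form a chain, with labels from $\{0,\ldots,k-1\}$ attached to its
elements. It is a disjoint union of {\em trees}, i.e. forests with a
least element (the root). One writes $F\leq_hG$ if there is a
monotone label-preserving map from $F$ to $G$. Let $\mathbb{F}_k$ be
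the quotient poset, and let ${\downarrow}x=\{z\mid z\leq_hx\}$.

Proposition 9.10 of \cite{s13} asserts that if
${\downarrow}x\simeq{\downarrow}y$, then an automorphism of
$\mathbb{F}_k$ sends $x$ to $y$. It is applied there only to
unfoldings of posets, but is derived by an induction over all
elements of $\mathbb{F}_k$, and in this generality it fails. Let $i$
denote the singleton labeled by $i$. For $i\neq j$, let $ij$ denote
the two-element chain with $i$ at the root and $j$ at the top.

\begin{prop}\label{counter}
Let $x=01\sqcup02$ and $y=10\sqcup20$ in $\mathbb{F}_3$. Then
${\downarrow}x\simeq{\downarrow}y$, but no automorphism of
$\mathbb{F}_3$ sends $x$ to $y$.
\end{prop}

\begin{proof}
A forest is the supremum of its trees, and a tree is below a forest
iff it is below one of the trees of that forest. A tree below $ij$ is
equivalent to $i$, $j$ or $ij$, since its root is labeled by $i$ if
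it uses both labels. So, up to equivalence, the trees below $x$ are
$0,1,2,01,02$ and the trees below $y$ are $0,1,2,10,20$. Matching
these lists in order gives an isomorphism of two five-element posets.
The ideals ${\downarrow}x$ and ${\downarrow}y$ are isomorphic to the
families of non-empty downward closed subsets of these posets, hence
to each other.

Call $w\in\mathbb{F}_3$ {\em special} if
${\downarrow}w=\{z\mid z<_ht\}$ for some $t$. Automorphisms preserve
this property, so it suffices to show that $x$ is special and $y$ is
not.

Let $t$ be the tree with root $0$ and two leaves $1$ and $2$. Then
$x<_ht$. A tree below $t$ that uses all three labels has its root
labeled by $0$, so it is equivalent to $t$. A tree below $t$ that
omits a label is below $01$ or $02$. Hence $z<_ht$ implies
$z\leq_hx$, and $x$ is special.

Suppose that ${\downarrow}y=\{z\mid z<_ht\}$ for some $t$. Then $t$
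is equivalent to a tree, since otherwise all its trees, and hence $t$
itself, would be below $y$. This tree lies above $y$, so it uses all
three labels. Let $i$ be the label of its root and $j,l$ the other
two. The chains $ij$ and $il$ are strictly below $t$, hence below
$y$. But the only chains of this form below $y$ are $10$ and $20$,
and their roots have different labels. This is a contradiction.
\end{proof}

\section{Conclusion}\label{con}

The isomorphism type of a finite family $\A$ of open sets can be
recovered from a small part of $L^\ast(\A)$: it is enough to know
which minimal elements lie below which prime elements. Labeled
forests remain the tool for describing the semilattice in full, but
the classification theorem does not depend on them. Our argument
makes essential use of the constant TRs, so it does not settle the
question raised in \cite{s13} about the semilattices of TRs whose
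range is the whole of $\A$.

\end{document}
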